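# A Square-Root Law for Learning in Networked Resource Allocation Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents repeatedly select resources while observing only their neighbors in a directed information network. Performance in this setting is usually measured by the price of anarchy. For set cover objectives it is at most $1/\alpha$, where $\alpha$ is the independence number of the network, and its pure version says nothing about games without a pure equilibrium. We determine what the best *learning rule* can guarantee, allowing arbitrary memory, randomization and computation. For set cover games on every network, the reciprocal of the optimal guarantee equals $\frac12\sqrt{\theta^*}$ up to an additive 5. Here $\theta^*\in[\alpha,2\alpha]$ is an explicit network parameter, equal to $\alpha$ on undirected networks. A simple rule, exponential weights on prices of observed loads, attains this on all undirected and all transitive networks, and is within an asymptotic factor $\sqrt2$ on the rest. Over all monotone submodular objectives, the optimal guarantee is $\Theta(\alpha^{-1/2})$ on every network. For the basis function $j^d$ with $d<1$, it is $\Theta(\alpha^{-(1-d)/(2-d)})$. For supermodular objectives, it is governed by strongly connected components.

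## I. Introduction

Sensor coverage, target assignment and facility location all require agents to spread over resources using local information. A common approach is to assign local utility functions, let the agents learn an equilibrium, and measure the design by its price of anarchy (PoA) [2]–[4].

Limited observation is costly in this approach. On acyclic networks, the greedy algorithm for submodular objectives guarantees $1/(1+\alpha^*)$, where $\alpha^*\ge\alpha$ is the fractional independence number [5], [6]. Limits on utility design over general networks are given in [7]. Singh and Brown [1] compute the pure price of anarchy (pPoA) of any utility generating mechanism on any network by a linear program. They point out that pure equilibria need not exist. They close by asking about the limiting behavior of learning rules, and how its guarantees compare with the static ones.

Existing work on this question analyzes particular rules. Best response dynamics are studied empirically in [8]. Log-linear learning is shown in [9] to trade nominal performance for performance under compromised communication. No-regret learning on marginal contributions is analyzed in [10], and [11] assumes a connected graph that carries messages. The closest result to ours is due to Fujii [12]. For $n$ players who observe nobody and whose action sets are drawn from a known correlated prior, he shows that the best strategy profile obtains a $\Theta(1/\sqrt n)$ fraction of the optimum in the worst case. To our knowledge, the optimal guarantee of learning on a general network has not been determined, even up to a constant factor.

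Our contributions are the following: (i) for set cover games on every network, we determine the reciprocal of the optimal guarantee up to an additive constant (Theorem 3, the main result); (ii) we give a decentralized rule that uses only the counts available to the utilities of [1] and reaches its guarantee in polynomially many rounds, whether or not a pure equilibrium exists (Theorems 2 and 6); (iii) we find the optimal order on every network for power basis functions and for arbitrary monotone submodular objectives (Theorems 4 and 5); (iv) we show that for supermodular objectives the network matters for learning, although it does not matter for the optimal pPoA (Theorem 1).

The gap to the static guarantees is large. For a set cover game with 100 blind agents and further agents who observe everyone, the optimal pPoA is $1/101$ [1, Thm. 3]. Our rule guarantees any fraction below $1/7.2$.

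Several ingredients have precedents. Our key inequality is a fractional form of the dual constraints in [1], [4], which are smoothness inequalities [13]. Its combination with the Motzkin–Straus theorem [14] gives the sharp constant. Our hard instances use nested option sets as in [15], and hide useful resources among common ones as in [16]. Signaling through actions is a known device [17]. The proof of Theorem 5 combines greedy lists, as in [18], with a chain-rule argument from [6].

## II. Problem Description

Let $N=\{1,\dots,n\}$ be the agents and $\mathcal R$ a finite set of resources with values $v_r\ge0$. Agent $i$ has a nonempty action set $\mathcal A_i\subseteq2^{\mathcal R}$. If $|\mathbf a|_r$ agents select $r$ in the profile $\mathbf a$, the system objective is

$$W(\mathbf a)=\sum_{r\in\mathcal R}v_r\,w(|\mathbf a|_r).\tag{1}$$

We assume throughout:

**A.1** $\mathrm{OPT}:=W(\mathbf a^{\rm opt})>0$, where $\mathbf a^{\rm opt}$ maximizes $W$.

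**A.2** The basis function $w$ is nondecreasing, with $w(0)=0$ and $w(1)=1$.

The information network is $\mathcal M=(\mathcal M_1,\dots,\mathcal M_n)$, where agent $i$ observes the agents in $\mathcal M_i\ni i$. We write $|\mathbf a|_r^{\mathcal M_i}$ for the number of these who select $r$. An *instance* is a choice of resources, values and action sets.

### A. Learning Rules and Their Guarantee

**Definition 1 (Learning rule).** The data $\mathcal M,w,\mathcal R,v$ are public, and $\mathcal A_i$ is private to agent $i$. In each round $t=1,2,\dots$, a learning rule selects $a_i(t)\in\mathcal A_i$ as a function of the public data, $\mathcal A_i$, the earlier actions of the agents in $\mathcal M_i$, and a random source independent of the instance.

The random source may be shared, although our rules use only private randomness. The *guarantee* of a rule is

$$\inf_{\text{instances}}\ \liminf_{T\to\infty}\ \frac1T\sum_{t=1}^T\frac{\mathbb E\,W(\mathbf a(t))}{\mathrm{OPT}}.\tag{2}$$

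Let $\rho^*(\mathcal M,w)$ be the supremum of (2) over all learning rules.

### B. Network Parameters

A set of agents is *independent* if none of them observes another, and $\alpha$ is the largest size of such a set. The network is *undirected* if $j\in\mathcal M_i$ implies $i\in\mathcal M_j$. It is *transitive* if $j\in\mathcal M_i$ implies $\mathcal M_j\subseteq\mathcal M_i$.

For $p\in\mathbb R^n_{\ge0}$, define the *total load* $P=\sum_ip_i$ and the *observed loads* $P_i=\sum_{j\in\mathcal M_i}p_j$. Let

$$\theta(\mathcal M)=\max_{p\ge0,\ p\ne0}\ \frac{P^2}{\sum_ip_iP_i}.\tag{3}$$

An agent with two or more actions can pass information on through its choices. For $i\in S\subseteq N$, let $\mathcal M_i^S$ consist of $i$ and all agents that $i$ reaches by a chain of observations inside $S$. Then $\mathcal M^S$ is a transitive network on $S$. Define

$$\theta^*(\mathcal M)=\max_{\emptyset\ne S\subseteq N}\theta(\mathcal M^S).\tag{4}$$

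**Lemma 1.** *Every network satisfies $\alpha\le\theta^*\le\theta(\mathcal M)\le2\alpha$. On undirected networks $\theta^*=\theta(\mathcal M)=\alpha$. On transitive networks $\theta^*=\theta(\mathcal M)$.*

The proof is in Appendix II.

### C. The Equilibrium Benchmark

The designs of [1] assign the utilities $U_i(\mathbf a)=\sum_{r\in a_i}v_rf_i(|\mathbf a|_r^{\mathcal M_i})$. All of them satisfy

$$\mathrm{pPoA}\le w(\alpha)/\alpha\tag{5}$$

by a standard example (cf. [7, Prop. 1]). Let each agent of a largest independent set choose between a private resource of value 1 and a common resource of value $1+\varepsilon$. Give all other agents only the action $\emptyset$. If every $f_i(1)>0$, the common resource is strictly dominant. The objective is then $(1+\varepsilon)w(\alpha)$, while $\mathrm{OPT}\ge\alpha$. If some $f_i(1)\le0$, the pPoA is zero [1, Thm. 6].

Because the choice in this example is strictly dominant, best response dynamics and no-regret learning on these utilities are also held to $w(\alpha)/\alpha$.

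## III. Supermodular Games

Let $w$ be convex. The optimal pPoA is then $n/w(n)$ on every network [1, Thm. 1]. For learning rules the network does matter. Let $\mathrm{comp}(S)$ be the set of strongly connected components of the subnetwork induced by $S$, and put

$$\sigma=\min_{\emptyset\ne S\subseteq N}\frac{\sum_{C\in\mathrm{comp}(S)}w(|C|)}{w(|S|)},\qquad D=\max_{\substack{x,y\ge0\\1\le x+y\le n}}\frac{w(x+y)}{w(x)+w(y)},$$

where $x$ and $y$ are integers. The next result is proved in Appendix II.

**Theorem 1.** *For every network and every convex $w$,*
$$\sigma/D\le\rho^*(\mathcal M,w)\le\sigma.$$
*For $w(j)=j^d$ with $d\ge1$, one has $D\le2^{d-1}$.*

On acyclic networks $\sigma=n/w(n)$, so learning cannot improve on [1]. On two disjoint cliques with $w(j)=j^d$, learning guarantees at least $4^{1-d}$, while the optimal pPoA is $n^{1-d}$.

## IV. Submodular Games

Now let $w$ be concave. All results of this section are proved in Appendix II. Define

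$$\mu(\theta)=\frac{\sqrt\theta}{2}+2+\frac2{\sqrt\theta}.\tag{6}$$

The first result concerns the *price rule*, which is defined in Section V.

**Theorem 2.** *For every network and every concave $w$:*

*(i) Given any $\theta\ge\theta(\mathcal M)$ and $\varepsilon\in(0,1)$, a price rule guarantees $(1-\varepsilon)/\mu(\theta)$.*

*(ii) $\rho^*(\mathcal M,w)\ge1/(\mu(\theta^*)+1)$.*

The rule in (i) does no signaling. It needs to know only $n$ and the number $\theta$ about the network, and $\theta=2\alpha$ is always valid. The rule in (ii) first relays information through actions.

### A. Set Cover Games

In a set cover game, $w(j)=1$ for all $j\ge1$. Our main result shows that no learning rule can improve the leading term of Theorem 2.

**Theorem 3.** *For set cover games on every network,*

$$\frac{\sqrt{\theta^*}}2\ \le\ \frac1{\rho^*(\mathcal M,w)}\ \le\ \frac{\sqrt{\theta^*}}2+5.\tag{7}$$

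*On undirected networks and on transitive networks, price rules alone give $1/\rho^*\le\frac12\sqrt{\theta^*}+4$.*

Thus the optimal guarantee on every undirected network is $(2+o(1))/\sqrt\alpha$ as $\alpha\to\infty$, while (5) limits the pPoA to $1/\alpha$. On any network, Lemma 1 puts the price rule within an asymptotic factor $\sqrt2$ of the best learning rule. It beats (5) on every network with $\alpha\ge5$.

The optimal price is $\pi(x)=(1-x\sqrt\theta/2)^+$, where $x$ is the observed average load. A resource becomes worthless to an agent once this load reaches $2/\sqrt\theta$. The agent therefore spreads over comparable options instead of committing to one that unobserved agents may also prefer.

Two families illustrate $\theta^*$. Both are transitive, and both computations use that (3) adds over disconnected parts.

1) *Blind and isolated agents.* Take $\kappa_1\ge2$ blind agents and $\kappa_2$ isolated agents, with the remaining agents normal, as in [1]. If the blind and normal agents carry total loads $b$ and $c$, they contribute at least $b^2/\kappa_1+bc+c^2\ge(b+c)^2/\kappa_1$ to the denominator of (3). Hence $\theta^*=\kappa_1+\kappa_2$.

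2) *One-way observation.* Take $\alpha$ disjoint groups of $\ell$ agents, in which each agent observes the earlier members of its group. Each group contributes $\frac12\big((\sum p_i)^2+\sum p_i^2\big)$ to the denominator, so $\theta^*=2\alpha\ell/(\ell+1)$. For large groups, one-way observation costs an asymptotic factor $\sqrt2$ compared with mutual observation.

### B. General Submodular Games

The family $w(j)=j^d$ is studied numerically in [1]. For it we obtain the optimal order on every network.

**Theorem 4.** *Let $w(j)=j^d$ for $j\ge1$, with $0\le d<1$, and let $\nu=\frac{1-d}{2-d}$. For every network,*
$$\tfrac15\,\alpha^{-\nu}\le\rho^*(\mathcal M,w)\le3\,\alpha^{-\nu}.$$
*A price rule achieves the lower bound.*

For $d=1/2$, the optimal order is $\alpha^{-1/3}$, while (5) gives $\alpha^{-1/2}$.

The square-root law does not need the separable form (1). Let $W(\mathbf a)=F(\bigcup_ia_i)$, where $F:2^{\mathcal R}\to\mathbb R_{\ge0}$ is a public monotone submodular function with $F(\emptyset)=0$. Define $\rho^*_{\rm sub}(\mathcal M)$ as before, with $F$ part of the instance.

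**Theorem 5.** *For every network,*
$$\frac1{2\sqrt\alpha+1}\le\rho^*_{\rm sub}(\mathcal M)\le\frac2{\sqrt\alpha}.$$

On a network with no edges, this recovers the order found in [12], without a prior. It also covers networks with cycles and removes the dependence on $\alpha^*$. On an acyclic orientation of the random graph $G(n,1/2)$, with high probability $\alpha=O(\log n)$ and $\alpha^*=\Omega(n/\log n)$. The bound of [6] is then $O(\log n/n)$, while ours is $\Omega(1/\sqrt{\log n})$. Unlike the greedy algorithm, our rule uses repeated rounds and relaying.

## V. Arbitrary Games

This section defines the price rule and reduces its analysis to an inequality on a single resource. The basis function need only satisfy **A.2**.

### A. The Price Rule

A *price* is a nonincreasing Lipschitz function $\pi:[0,\infty)\to[0,1]$. Fix a step size $\eta>0$ and divide time into epochs of $\tau$ rounds. Let $V_i=\max_{a\in\mathcal A_i}\sum_{r\in a}v_r$. Agent $i$ keeps a distribution $q_i$ on $\mathcal A_i$, initially uniform. In each epoch it does the following.

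1. In every round, it draws its action independently from $q_i$.
2. For each resource $r$ occurring in $\mathcal A_i$, it computes the average $\hat P_{ir}$ of $|\mathbf a(t)|_r^{\mathcal M_i}$ over the epoch.
3. It scores each action $a$ by $\hat g_i(a)=\sum_{r\in a}v_r\pi(\hat P_{ir})$.
4. It multiplies $q_i(a)$ by $\exp(\eta\hat g_i(a)/V_i)$ and normalizes. This step is skipped if $V_i=0$.

### B. An Inequality Deriving the Guarantee

For $p\in[0,1]^n$, let $X_p$ be the number of successes in independent trials with probabilities $p_1,\dots,p_n$. Call $(\pi,\mu)$ *admissible* if, for all $p\in[0,1]^n$ and $B\subseteq N$,

$$w(|B|)-\sum_{i\in B}\pi(P_i)+\sum_{i\in N}p_i\,\pi(P_i)\ \le\ \mu\,\mathbb E\,w(X_p).\tag{8}$$

For a profile $q=(q_1,\dots,q_n)$ of distributions, let $p_{ir}$ be the probability that $i$ selects $r$, and let $P_{ir}=\sum_{j\in\mathcal M_i}p_{jr}$. Write $W(q)$ for the expected objective under independent draws. The next result is proved in Appendix I.

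**Theorem 6.** *Let $(\pi,\mu)$ be admissible, and let $K\ge1$ be a Lipschitz constant of $\pi$. In every instance:*

*(i) The game in which agent $i$ chooses $q_i$ and receives $\sum_rv_r\int_{P_{ir}-p_{ir}}^{P_{ir}}\pi(x)\,dx$ has a Nash equilibrium. Every such equilibrium satisfies $W(q)\ge\mathrm{OPT}/\mu$.*

*(ii) Let $\varepsilon\in(0,1)$, $\eta=\varepsilon/n$ and $\tau=\lceil16K^2n^3/\varepsilon^2\rceil$. For every positive integer $L\ge2n^2\varepsilon^{-2}\max_i\ln|\mathcal A_i|$, the price rule satisfies*
$$\frac1{L\tau}\sum_{t=1}^{L\tau}\mathbb E\,W(\mathbf a(t))\ge\frac{1-\varepsilon}{\mu}\,\mathrm{OPT}.$$

Part (i) shows that the guarantees of price rules also hold in a game whose equilibria always exist. Part (ii) does not require the rule to converge.

**Remark 1 (Communication failures).** The proof of (ii) uses (8) separately in each epoch. The network may therefore change between epochs without the agents' knowledge. In particular, Theorem 2(i) holds as long as the network of each epoch has parameter (3) at most $\theta$.

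## VI. Conclusions

We have determined the best long-run guarantee of learning on an arbitrary information network. For set cover games its reciprocal is $\frac12\sqrt{\theta^*}+O(1)$, and over all monotone submodular objectives it is $\Theta(\sqrt\alpha)$. Equilibria of the utility designs in [1] are limited to a $1/\alpha$ fraction of the optimum. Learning therefore improves on them quadratically, and no rule can gain more.

The sharp constant for arbitrary monotone submodular objectives remains open, as does the optimal order for each individual concave $w$ outside the power family. Our relay protocol establishes what is possible, but it is not efficient. It would be useful to know what can be guaranteed for arbitrary submodular objectives without it.

## Appendix I: Proofs of Section V

**Proof of Theorem 6.** For a profile $q$, put $g_i(a)=\sum_{r\in a}v_r\pi(P_{ir})$. Then
$$\langle q_i,g_i\rangle=\sum_aq_i(a)g_i(a)=\sum_rv_rp_{ir}\pi(P_{ir}).$$
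Apply (8) to each resource $r$, with $p=(p_{ir})_i$ and $B=\{i:r\in a_i^{\rm opt}\}$. Multiplying by $v_r$ and summing gives

$$\mathrm{OPT}\le\mu W(q)+\sum_i\big[g_i(a_i^{\rm opt})-\langle q_i,g_i\rangle\big].\tag{9}$$

*Part (i).* The lower limit $P_{ir}-p_{ir}$ does not depend on $q_i$, and $\pi$ is nonincreasing. So the payoff of $i$ is continuous in $q$ and concave in $q_i$, with gradient $g_i$. A game with compact convex strategy sets and such payoffs has an equilibrium [20, Thm. 1]. At an equilibrium, first-order optimality makes every bracket in (9) nonpositive.

*Part (ii).* We use the regret bound for exponential weights [19, Thm. 2.2]. For any sequence of $L$ gain vectors in $[0,1]^m$, starting from the uniform distribution, the regret against each fixed action is at most $\ln m/\eta+\eta L/8$. With superscripts denoting epochs, every realization therefore satisfies

$$\frac1L\sum_{s=1}^L\big[\hat g_i^s(a_i^{\rm opt})-\langle q_i^s,\hat g_i^s\rangle\big]\le V_i\Big(\frac{\ln|\mathcal A_i|}{\eta L}+\frac\eta8\Big)\le\frac{5\varepsilon V_i}{8n}.$$

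Condition on the history before epoch $s$. Then $\hat P_{ir}$ is an average of $\tau$ independent counts, each with mean $P_{ir}$ and variance at most $n/4$. Hence, for every action $a$, conditionally on that history,
$$\mathbb E|\hat g_i^s(a)-g_i^s(a)|\le V_iK\sqrt{\frac n{4\tau}}\le\frac{\varepsilon V_i}{8n}.$$
The expected bracket of agent $i$ in (9), averaged over epochs, is thus at most $7\varepsilon V_i/(8n)$. By **A.2**, $V_i\le\mathrm{OPT}$. Averaging (9) over the epochs and taking expectations proves the claim. ∎

## Appendix II: Remaining Proofs

**Proof of Lemma 1.** If $S$ is independent, then $\mathcal M_i^S=\{i\}$ and $\theta(\mathcal M^S)=|S|$. So $\theta^*\ge\alpha$. Since $\mathcal M_i\cap S\subseteq\mathcal M_i^S$, we have $\theta(\mathcal M^S)\le\theta(\mathcal M)$ for every $S$. If $\mathcal M$ is transitive, then $\mathcal M^N=\mathcal M$.

Let $A$ be the adjacency matrix of the undirected graph that joins two distinct agents when at least one observes the other. The Motzkin–Straus theorem [14] states that $p^\top(I+A)p\ge P^2/\alpha$ for all $p\ge0$. The sum $\sum_ip_iP_i$ is at least half of $p^\top(I+A)p$, and equals it on undirected networks. This gives the remaining claims. ∎

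The next two lemmas describe what agents can learn. Call an agent *active* if it has at least two actions.

**Lemma 2.** *Let $S$ be the set of active agents. There is a protocol of finitely many rounds after which each $i\in S$ knows $\mathcal M_i^S$ and the action sets of all its members.*

**Proof.** Fix a public order on the subsets of $\mathcal R$. In rounds 1 and 2, each active agent plays its first and second action. Its observers learn that it is active, and read these two actions as the bits 0 and 1.

Then $n-1$ phases of a fixed, sufficiently large length follow. In each phase, every active agent spells out the table of pairs $(j,\mathcal A_j)$ that it knows, initially only its own. After $l$ phases, the table of $i$ contains exactly the agents it reaches in at most $l$ steps inside $S$. ∎

**Lemma 3.** *Fix a learning rule and the public data. Consider instances in which every agent outside $S$ has only the action $\emptyset$. For $i\in S$, the action $a_i(t)$ is a function of the random source and $(\mathcal A_j)_{j\in\mathcal M_i^S}$.*

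**Proof.** Use induction on $t$. The actions that $i$ observes outside $S$ are constant. Every $j\in\mathcal M_i\cap S$ satisfies $\mathcal M_j^S\subseteq\mathcal M_i^S$. ∎

Our upper bounds use a random instance with finitely many realizations. If the expected objective is at most $z$ in every round, then some realization has long-run average at most $z$ in the sense of (2). This holds because an average of lower limits is at most the lower limit of the averages.

**Proof of Theorem 1.** A convex $w$ with $w(0)=0$ is superadditive, so $\sigma\le1$.

*Lower bound.* Run the protocol of Lemma 2. The members of each $C\in\mathrm{comp}(S)$ now know each other's action sets. Breaking ties by a public order, they play a joint action that maximizes the objective counting only their own selections. Call its value $W_C$. Let $W_0$ be the objective of the inactive agents alone. By superadditivity, $W\ge W_0+\sum_CW_C$.

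Let $B_r$ be the set of active agents who select $r$ in $\mathbf a^{\rm opt}$. Every component of $B_r$ lies within one component of $S$, so
$$\sigma\,w(|B_r|)\le\sum_{C\in\mathrm{comp}(S)}w(|B_r\cap C|).$$
Therefore
$$\mathrm{OPT}\le D\Big(W_0+\sum_rv_rw(|B_r|)\Big)\le D\Big(W_0+\frac1\sigma\sum_CW_C\Big)\le\frac D\sigma W.$$

*Upper bound.* Let $S$ attain $\sigma$. Order its components $C_1,\dots,C_L$ so that, within $S$, agents in $C_l$ observe only $C_1\cup\dots\cup C_l$. Let $R_1$ consist of $m^{L-1}$ resources of value 1. Let $R_{l+1}$ be a uniformly random subset of $R_l$ of size $|R_l|/m$. Each agent in $C_l$ selects one resource of $R_l$, and agents outside $S$ have only $\emptyset$. Then $\mathrm{OPT}=w(|S|)$.

By Lemma 3, an agent in $C_l$ with $l<L$ selects from $R_{l+1}$ with probability $1/m$. Except with probability at most $n/m$, no such selection occurs in a given round. In that case different components use disjoint resources, and $W\le\sum_lw(|C_l|)$. Hence $\rho^*\le\sigma+n/m$ for every $m$.

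Finally, convexity gives $(x+y)^d\le2^{d-1}(x^d+y^d)$ for $d\ge1$. ∎

Two inequalities are used in the next proofs. First, apply (3) to the restriction of $p$ to a set $T$. For $\theta\ge\theta(\mathcal M)$, this gives

$$\sum_{i\in T}p_iP_i\ge\frac1\theta\Big(\sum_{i\in T}p_i\Big)^2.\tag{10}$$

Second, for every real $c\ge1$,

$$\mathbb E\min\{X_p,c\}\ge c\,(1-e^{-P/c})\ge(1-1/e)\min\{P,c\}.\tag{11}$$

Indeed, $\min\{x/c,1\}\ge1-(1-1/c)^x$ for integers $x\ge0$, and $\mathbb E(1-1/c)^{X_p}=\prod_i(1-p_i/c)\le e^{-P/c}$. The last step in (11) follows because $1-e^{-y}$ is concave and increasing.

**Proof of Theorem 2.** *Part (i).* Put $\lambda=\sqrt\theta/2$, so that $\mu(\theta)=\lambda+2+1/\lambda=(1+\lambda)(1+1/\lambda)$. On $\{0,\dots,n\}$, a concave $w$ satisfying **A.2** has the form
$$w(x)=\sum_{c=1}^n\beta_c\min\{x,c\},\qquad\beta_c\ge0,\quad\sum_c\beta_c=1.$$
Take $\pi=\sum_c\beta_c\pi_c$, where $\pi_c(x)=(1-\lambda x/c)^+$. Condition (8) is linear in the pair $(w,\pi)$. It therefore suffices to verify it for $\min\{x,c\}$ and $\pi_c$.

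Since $P_i\le P$, the first two terms of (8) are at most
$$\min\{|B|,c\}-|B|\pi_c(P)\le c\,(1-\pi_c(P))=\min\{c,\lambda P\}.$$
For the third term, let $T=\{i:P_i<c/\lambda\}$ and $u=\sum_{i\in T}p_i\le P$. By (10) and $\theta=4\lambda^2$,
$$\sum_ip_i\pi_c(P_i)=u-\frac\lambda c\sum_{i\in T}p_iP_i\le u-\frac{u^2}{4\lambda c}\le\min\{P,\lambda c\}.$$

Let $y=P/c$. The left side of (8) is thus at most $c\,h(y)$, where $h(y)=\min\{1,\lambda y\}+\min\{y,\lambda\}$. We claim that $h(y)\le\mu(\theta)\,y/(1+y)$.

- If $y\le1/\lambda$, use $h(y)\le(1+\lambda)y$ and $1+y\le1+1/\lambda$.
- If $y\ge\lambda$, use $h(y)\le1+\lambda$ and $1+1/y\le1+1/\lambda$.
- Otherwise $1/\lambda<y<\lambda$. Use $h(y)\le1+y$ and $(1+y)^2/y=y+2+1/y\le\mu(\theta)$.

Since $y/(1+y)\le1-e^{-y}$, inequality (11) now gives (8). Theorem 6 completes the proof.

*Part (ii).* Let $S$ be the set of active agents. If $S$ is empty there is only one profile, so assume otherwise. After the protocol of Lemma 2, the active agents run the price rule of part (i), with $\theta=\theta^*$, on the network $\mathcal M^S$. They use the exact loads $P_{ir}$ in place of the estimates.

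The updates are then deterministic. Since $\mathcal M^S$ is transitive, agent $i$ can carry them out by simulating all members of $\mathcal M_i^S$.

Let $W_S$ count only the selections of active agents, and let $\mathrm{OPT}_S$ be its maximum. We have $\theta(\mathcal M^S)\le\theta^*$. So the proof of Theorem 6, with no estimation error, gives a long-run average of $W_S$ of at least $(1-\varepsilon)\mathrm{OPT}_S/\mu(\theta^*)$.

Let $W_0$ be the objective of the inactive agents alone. Concavity gives $\mathrm{OPT}\le\mathrm{OPT}_S+W_0$, and monotonicity gives $W\ge\max\{W_S,W_0\}$. The guarantee is therefore at least $(1-\varepsilon)/(\mu(\theta^*)+1)$. Let $\varepsilon\to0$. ∎

**Lemma 4.** *Let $\bar w$ be a concave nondecreasing extension of $w$ to $[0,\infty)$. Take a nonempty $S\subseteq N$ and positive integers $m$ and $(k_i)_{i\in S}$. Put*
$$\kappa=\sum_{i\in S}k_i,\qquad Q=\sum_{j\in S}k_j\sum_{i\in\mathcal M_j^S}k_i.$$
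*Then*
$$\rho^*(\mathcal M,w)\le\frac{m\,\bar w(\kappa/m)+Q/m}{\kappa}.$$

**Proof.** Take $m+\kappa$ resources of value 1. Partition them uniformly at random into a set $R_0$ of size $m$ and sets $R_j$ of size $k_j$, for $j\in S$. Agent $i\in S$ may select any $k_i$ resources from the pool
$$Z_i=R_0\cup\bigcup_{j\in S:\ i\in\mathcal M_j^S}R_j.$$
All other agents have only $\emptyset$. Each $i\in S$ can select $R_i$, so $\mathrm{OPT}\ge\kappa$.

Fix $i\in S$. By transitivity, $Z_i\subseteq Z_h$ for every $h\in\mathcal M_i^S$. A permutation of the resources that moves only elements of $Z_i$ therefore fixes all these pools. It also preserves the law of the partition.

Condition on these pools and on the random source. By Lemma 3, $a_i(t)$ is now fixed. By the symmetry just noted, if $i\in\mathcal M_j^S$, each element of $Z_i$ lies in $R_j$ with probability $k_j/|Z_i|\le k_j/m$. Thus
$$\mathbb E|a_i(t)\cap R_j|\le k_ik_j/m\quad\text{if }i\in\mathcal M_j^S,$$
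and the intersection is empty otherwise.

Since $w(x)\le x$, the resources outside $R_0$ contribute at most $Q/m$ in expectation. There are $\kappa$ selections in total, so by concavity $R_0$ contributes at most $m\bar w(\kappa/m)$. ∎

**Proof of Theorem 3.** Apply Lemma 4 with $\bar w(x)=\min\{x,1\}$, the weights $\ell k_i$, and $m=\lceil\ell\sqrt Q\rceil$, where $\kappa$ and $Q$ refer to the weights $k_i$. This gives
$$\rho^*\le\frac{2\ell\sqrt Q+1}{\ell\kappa}.$$
Letting $\ell\to\infty$ yields $\rho^*\le2\sqrt Q/\kappa$. By homogeneity and continuity, the supremum of $\kappa^2/Q$ over positive integer weights is $\theta(\mathcal M^S)$. Maximizing over $S$ gives $\rho^*\le2/\sqrt{\theta^*}$.

The other claims follow from Theorem 2 and Lemma 1, because $\mu(\theta)\le\frac12\sqrt\theta+4$ for $\theta\ge1$. ∎

**Proof of Theorem 4.** Let $\bar w(x)=\min\{x,x^d\}$, a concave nondecreasing extension of $w$. Apply Lemma 4 to a largest independent set, with $k_i=1$ and $m=\lceil\alpha^\nu\rceil\le2\alpha^\nu$. Since $(1-\nu)(1-d)=\nu$,
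$$\rho^*\le(m/\alpha)^{1-d}+1/m\le3\alpha^{-\nu}.$$

For the lower bound, put $\theta=2\alpha$ and $k=\theta^\nu\in[1,\theta]$. Take the price $\pi(x)=\bar w(kx+1)-\bar w(kx)$, which is $k$-Lipschitz. For an integer $b\ge0$, concavity gives
$$w(b)\le\bar w(kP+b)\le\bar w(kP)+b\,\pi(P).$$
So the first two terms of (8) are at most $\bar w(kP)\le k\bar w(P)$.

For the third term, order the agents so that $P_1\le\dots\le P_n$, and let $u_i=p_1+\dots+p_i$. By (10), $u_i^2/\theta\le\sum_{j\le i}p_jP_j\le u_iP_i$. Hence $P_i\ge u_i/\theta$. The price $\pi(x)$ is at most the right derivative of $\bar w$ at $kx$, and $\bar w(\delta x)\le\delta^d\bar w(x)$ for $0<\delta\le1$. Therefore
$$\sum_ip_i\pi(P_i)\le\int_0^P\pi(u/\theta)\,du\le\frac\theta k\,\bar w\Big(\frac{kP}\theta\Big)\le\Big(\frac\theta k\Big)^{1-d}\bar w(P)=k\,\bar w(P).$$

Comparing derivatives shows that
$$\bar w(x)=(1-d)\min\{x,1\}+d(1-d)\int_1^\infty c^{d-2}\min\{x,c\}\,dc.$$
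So (11) gives $\mathbb E\,w(X_p)\ge(1-1/e)\bar w(P)$. Thus (8) holds with $\mu=2k/(1-1/e)$. Since $\nu\le1/2$, we have $\mu<4.5\,\alpha^\nu$. Apply Theorem 6 with $\varepsilon=1/10$. ∎

**Proof of Theorem 5.** Set cover is a special case, so the upper bound follows from Theorem 3 and Lemma 1. For the lower bound, write $F(Y\mid Z)=F(Y\cup Z)-F(Z)$, and let $k=\lceil\sqrt\alpha\rceil$.

*The rule.* Run the protocol of Lemma 2. For distinct active agents, write $j\prec i$ if $j\in\mathcal M_i^S$ and either $i\notin\mathcal M_j^S$ or $j<i$. This is a strict partial order whose antichains are independent sets. By Dilworth's theorem [21], a finite partial order with no antichain larger than $\alpha$ splits into at most $\alpha$ chains. Fix such a splitting of $S$.

Following $\prec$, define for each active $i$ a list $x_{i,1},\dots,x_{i,k}\in\mathcal A_i$ with union $L_i$. Let $Y_i=\bigcup_{j\prec i}L_j$, and choose
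$$x_{i,l}\in\arg\max_{a\in\mathcal A_i}F(a\mid Y_i\cup x_{i,1}\cup\dots\cup x_{i,l-1}),$$
breaking ties by a public order. Repetitions are allowed. Agent $i$ can compute the lists of all its predecessors, and hence its own. The list of an inactive agent repeats its only action.

In each later round, every agent independently plays a uniformly random entry $X_i$ of its list. Let $X=\bigcup_iX_i$, $X_{-i}=\bigcup_{j\ne i}X_j$ and $\bar W=\mathbb E\,F(X)$. For $T\subseteq N$, let $L_T=\bigcup_{i\in T}L_i$.

*The lists are not much better than a sample.* The quantity $F(x_{i,l}\mid X)$ vanishes when $i$ draws entry $l$. Otherwise it is at most $F(x_{i,l}\mid X_{-i})$. By independence and submodularity,
$$\sum_i\mathbb E\,F(L_i\mid X)\le\Big(1-\frac1k\Big)\sum_i\sum_l\mathbb E\,F(x_{i,l}\mid X_{-i})=(k-1)\sum_i\mathbb E\,F(X_i\mid X_{-i})\le(k-1)\bar W.$$
Also, $F(L_T)\le\bar W+\sum_{i\in T}\mathbb E\,F(L_i\mid X)$ for every $T$. Applying this to $N$, and to each of the chains $C$, gives

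$$F(L_N)\le k\bar W,\qquad\sum_CF(L_C)\le(\alpha+k-1)\bar W.\tag{12}$$

*The optimum is not much better than the lists.* For an active $i$, the marginal $F(a_i^{\rm opt}\mid L_N)$ is at most each of the $k$ greedy gains of $i$. So it is at most $F(L_i\mid Y_i)/k$. For an inactive $i$ it is zero. Along a chain $C$, submodularity gives $\sum_{i\in C}F(L_i\mid Y_i)\le F(L_C)$. With (12),
$$\mathrm{OPT}\le F(L_N)+\sum_iF(a_i^{\rm opt}\mid L_N)\le\Big(k+\frac{\alpha+k-1}k\Big)\bar W.$$
Finally, $k+\alpha/k-2\sqrt\alpha=(k-\sqrt\alpha)^2/k\le1/k$. Hence $\mathrm{OPT}\le(2\sqrt\alpha+1)\bar W$. ∎
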